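\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{tcolorbox}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\textsc{CC}}
\newcommand{\ccc}{\textsc{ConstrainedCC}}
\newcommand{\vc}{\textsc{Vertex Cover}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}

\title{A Fast $2$-approximation for\\ Constrained Correlation Clustering}
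\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Constrained Correlation Clustering} asks for a partition of a complete signed graph that disagrees with as few signs as possible, subject to keeping \emph{friendly} pairs together and \emph{hostile} pairs apart. Veldt gave a $(3+\eps)$-approximation running in $\Ot(n^3)$ time, and Cao and Xu recently reached $2+\eps$ in time $(n/\eps)^{O(\eps^{-2})}$. We give a randomized $2$-approximation running in $\Ot(n^3)$ time. Under the Unique Games Conjecture, every smaller constant factor is NP-hard. The result comes from a reduction that turns any $(2-\gamma)$-approximation for \vc{} into a $(2-\Omega(\gamma))$-approximation for the clustering problem. In polynomial time, the same reduction gives a deterministic $2$-approximation and a randomized $(2-\Omega(1/\sqrt{\log n}))$-approximation. The latter has the same form as the best ratio known for \vc{}.
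\end{abstract}

\section{Introduction}
The input to \textsc{Correlation Clustering} (\cc{}) is a complete graph on a set $V$ of $n$ nodes whose edges are labeled positive or negative~\cite{BBC}. A partition of $V$ pays one unit for each positive edge it cuts and for each negative edge it leaves uncut. \textsc{Constrained Correlation Clustering} (\ccc{}) also supplies \emph{friendly} pairs, which may not be cut, and \emph{hostile} pairs, which must be cut~\cite{vZW}. The task is to find a cheapest partition obeying these constraints.

We give a $2$-approximation for \ccc{} that runs in $\Ot(n^3)$ time. Up to logarithmic factors, this is the running time of the $(3+\eps)$-approximation of Veldt~\cite{Veldt}. To our knowledge, the factor $2$ was not previously known to be attainable in polynomial time.

\subsection{Prior work}
\textbf{Fast algorithms.} Van Zuylen and Williamson~\cite{vZW} obtained a $3$-approximation for \ccc{} from the metric linear program (LP), whose solution dominates their running time. Fischer et al.~\cite{FKKT} avoided this LP and obtained the factor $16$ in $\Ot(n^3)$ time. Veldt~\cite{Veldt} lowered the factor to $3+\eps$ within the same time by rounding a covering LP.

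\textbf{Better factors from larger relaxations.} For unconstrained \cc{}, the Cluster LP gives factors well below $2$~\cite{Cluster,Sublinear,GS}. Hostile pairs change the picture. Reductions from \vc{} show that, under the Unique Games Conjecture, approximating \ccc{} within any constant below $2$ is NP-hard~\cite{Adriaens,AKV,CXhard}. Azizeddin, Kipouridis, and Varma~\cite{AKV} obtained a factor slightly below $16/7$ from the Sherali--Adams hierarchy and conjectured that the optimal factor is $2$. Cao and Xu~\cite{CX} then gave a randomized $(2+\eps)$-approximation with running time $(n/\eps)^{O(\eps^{-2})}$. Its exponent grows without bound as the factor approaches $2$, which leaves the following question.
\begin{tcolorbox}[boxsep=3pt,left=2pt,right=2pt,top=1pt,bottom=1pt]
\textbf{Question.} \textit{Is the factor $2$ itself attainable for \ccc{} in polynomial time? Is it attainable in $\Ot(n^3)$ time?}
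\end{tcolorbox}

\subsection{Our approach and contributions}
We answer both parts affirmatively. Theorem~\ref{thm:main} reduces \ccc{} to a gap version of \vc{}, and Corollary~\ref{cor:main} derives the following guarantees from it.
\begin{center}
\begin{tabular}{llll}
\hline
 & Factor & Time & Type\\
\hline
Veldt~\cite{Veldt} & $3+\eps$ & $\Ot(n^3)$ & deterministic\\
Cao and Xu~\cite{CX} & $2+\eps$ & $(n/\eps)^{O(\eps^{-2})}$ & randomized\\
This paper & $2-1/\polylog n$ & $\Ot(n^3)$ & randomized\\
This paper & $2-\Omega(\log\log n/\log n)$ & polynomial & deterministic\\
This paper & $2-\Omega(1/\sqrt{\log n})$ & polynomial & randomized\\
\hline
\end{tabular}
\end{center}
The reduction of~\cite{AKV} maps an $m$-vertex \vc{} instance to $m^3+m$ nodes and loses $O(1/m)$ in the ratio. A factor $2-\omega(1/\sqrt{\log n})$ for \ccc{} would therefore improve on Karakostas's ratio for \vc{}~\cite{Karakostas}.

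We use the round-or-cut method~\cite{CFLP}. Given a fractional solution, we allow each edge slightly less than twice its fractional cost and remove clusters that stay within this budget. If we get stuck, we obtain a linear inequality separating the fractional solution from the optimal clustering, and we take a multiplicative update step. This inequality is modeled on the factor-$2$ rounding of the Cluster LP~\cite{Cluster}. Node prices and searches for an underpriced cluster also appear in solvers for that LP~\cite{Sublinear,GS}.

The difficulty is that finding the best \emph{feasible} cluster contains \vc{}. Our main technical contribution, Lemma~\ref{lem:search}, avoids this. It shows that if any set, feasible or not, passes a slightly stricter budget test, then we can find a feasible set that passes the original test with no additive error. A standard way to ensure feasibility is to stay within distance less than $1/2$ of a pivot~\cite{Adriaens,AKV}. We average over constantly many pivots, and we call the \vc{} algorithm only for nodes at distance very close to $1/2$.

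\section{Technical Preliminaries for \ccc{}}
\subsection{Concepts and terminology}
We assume that a feasible clustering exists and that $n$ exceeds a large constant. A \emph{supernode} is a connected component of the graph of friendly pairs. A \emph{superedge} is a pair of distinct supernodes, and it is \emph{hostile} if a hostile pair joins them. By~\cite[Lemma 2.3]{Veldt}, we may assume that edges inside supernodes are positive and edges in hostile superedges are negative. A set is \emph{safe} if it is a union of supernodes and contains no hostile pair. Thus the feasible clusterings are the partitions into safe sets.

\textbf{Fractional solutions.} A matrix indexed by $V\times V$ is \emph{block-constant} if it is constant on $A\times B$ for all supernodes $A,B$. A \emph{fractional solution} is a symmetric block-constant matrix $y$ with entries in $[0,1]$ that equals $1$ inside supernodes, including the diagonal, and $0$ on hostile superedges. We always write $x_{uv}=1-y_{uv}$.

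As in~\cite{CX}, we average signs over superedges. Let $\sigma_{uv}$ be the fraction of positive edges between the supernodes of $u$ and $v$, with $\sigma_{uv}=1$ if they coincide. Define
\[
\ell_{uv}=\sigma_{uv}x_{uv}+(1-\sigma_{uv})y_{uv},\qquad
\beta_{uv}=\sigma_{uv}x_{uv}^2+(1-\sigma_{uv})y_{uv}^2,
\]
and let $\ell(y)$ and $\beta(y)$ be their sums over all edges. A feasible clustering corresponds to the fractional solution that is $1$ within clusters and $0$ elsewhere, and its cost is then $\ell(y)$. We fix an optimal clustering $y^*$, of cost $\OPT$.

\textbf{Notation.} We identify nodes and sets with their indicator vectors. For a matrix $m$ and vectors $f,g$, let $m(f,g)=\sum_{u,v}f_um_{uv}g_v$. Similarly, $\pi(f)=\sum_u\pi_uf_u$ for a vector $\pi$. The \emph{mass} of $f\ge0$ is $|f|=\sum_uf_u$. Squares and positive parts of matrices, such as $x^2$ and $m^+$, are entrywise. The inner product $\langle\cdot,\cdot\rangle$ of matrices sums over ordered pairs.

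\subsection{Gap algorithms and parameters}
\begin{definition}
Let $1/n\le\gamma\le1/10$. A \emph{$\gamma$-gap algorithm} receives a graph on at most $n$ vertices with positive integer weights of total $W\le\poly(n)$. It either returns an independent set of weight at least $\gamma W$, or correctly declares that all independent sets have weight at most $(1/2-\gamma)W$.
\end{definition}
Until Section~\ref{sec:gap}, we fix such an algorithm, with running time $T_\gamma$, and let $\Ot(\cdot)$ hide powers of both $\log n$ and $1/\gamma$. Let $\rho>0$ be a sufficiently small absolute constant, and put
\[
\delta=\rho^7,\qquad \Lambda=4/\delta,\qquad k=\lceil100/\delta^3\rceil,\qquad \nu=\gamma/120.
\]
Let $\zeta$ be the largest power of two that is at most $\delta\nu/16000$. From now on, $\eps$ is the largest power of two that is at most $\rho\zeta$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $\rho$. Those in $O_\rho(\cdot)$, $\Omega_\rho(\cdot)$, and $\Ot(\cdot)$ may.

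\subsection{Two consequences of the covering LP}
We first run Veldt's algorithm to obtain, in $\Ot(n^3)$ time, a feasible clustering $y^0$ of cost $\Gamma\le4\,\OPT$. We may assume $\Gamma\ge1$. Let $\lambda_u=\sum_v\ell_{uv}$, evaluated at $y^0$, so that $\lambda(V)=2\Gamma$.

Call a fractional solution \emph{near-metric} if
\begin{equation}\label{eq:tri}
x_{uv}\le x_{up}+x_{pv}+4\eps\qquad\text{for all }u,v,p\in V.
\end{equation}
\begin{lemma}\label{lem:beta}
If $y$ is near-metric, then $\beta(y)\ge\OPT/48$.
\end{lemma}
\begin{proof}
Veldt's covering LP has variables $X^+,X^-\ge0$ for each pair of supernodes and objective $\sum_{uv}(\sigma_{uv}X^+_{uv}+(1-\sigma_{uv})X^-_{uv})$. It fixes $(X^+,X^-)$ to $(0,1)$ inside supernodes and to $(1,0)$ on hostile superedges. It requires $X^+_{AB}+X^-_{AB}\ge1$ and $X^+_{AB}+X^+_{BC}+X^-_{AC}\ge1$, and it requires $X^+$ to sum to at least $1$ along certain three-edge paths between hostile supernodes. The proof of~\cite[Theorem 3.6]{Veldt} rounds any feasible point to a feasible clustering of at most three times its objective value.

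By~\eqref{eq:tri}, the choice $(X^+,X^-)=(x,y)$ gives each covering constraint a left side of at least $1-8\eps>3/4$. Hence $X^+=\one[x\ge1/4]$, $X^-=\one[y\ge1/4]$ is feasible. Its value is at most $16\beta(y)$.
\end{proof}

\section{The $(2-\Omega(\gamma))$-approximation for \ccc{}}
A \emph{separator} for $y$ is a block-constant matrix $\xi$ with entries in $[-2,2]$. Its \emph{margin} is $\langle\xi,y-y^*\rangle$. Given $y$, we will find either a good clustering or a separator with margin at least $\eps^7\Gamma$. Section~\ref{sec:final} shows that the second outcome can occur only $\Ot(1)$ times.

\subsection{Preparing the fractional solution}
\begin{lemma}\label{lem:metric}
Given a fractional solution $y$, in $\Ot(n^3)$ time we can find either a separator with margin at least $\eps^6\Gamma/2$, or a near-metric fractional solution that differs from $y$ on at most $\eps^4\Gamma$ edges.
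\end{lemma}
\begin{proof}
Give superedge $AB$ length $\eps(\lceil x_{AB}/\eps\rceil+1)$. Its capacity is infinite if it is hostile and $|A||B|$ otherwise. Process the superedges in turn. While $AB$ is unsaturated and the unsaturated superedges contain an $A$--$B$ path of length at most $x_{AB}$, route as much as the remaining capacities allow around the cycle formed by this path and $AB$. The path has at most $1/\eps$ superedges, none of them hostile. Each cycle saturates a superedge, so there are at most $n^2$ cycles. Even--Shiloach trees~\cite{ES,King} maintain all shortest paths of length at most $1$ under these deletions in $O(n^3/\eps)$ total time.

For each cycle, $y^*$ satisfies the inequality $x_{AB}\le\sum_{\text{path}}x$, and $y$ violates it by at least $\eps$. Add these inequalities, weighted by the amounts routed. Drop the hostile superedges, on which $y=y^*$, and spread every other coefficient evenly over the edges of its superedge. By the capacity bounds, this gives a separator with margin at least $\eps Q$, where $Q$ is the total amount routed. Saturated superedges contain at most $2Q/\eps$ edges. If they contain more than $\eps^4\Gamma$ edges, we return this separator.

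Otherwise, let $\tilde x$ be the distance in the graph of unsaturated superedges, truncated at $1$. On every unsaturated superedge, $x\le\tilde x\le x+2\eps$. Replacing $x$ by $\tilde x$ on the saturated superedges therefore gives~\eqref{eq:tri}.
\end{proof}

From here through Section~\ref{sec:cases}, $y$ is near-metric and $\ell(y)\le2\Gamma$. Its entries are multiples of a common unit $1/\poly(n)$. Define
\[
h_{uv}=\max\bigl\{-\tfrac54,\ \min\{\tfrac54,\ 4y_{uv}-2\}\bigr\}.
\]
Truncation to $[-\frac54,\frac54]$ is odd, nondecreasing, and $1$-Lipschitz, so~\eqref{eq:tri} gives
\begin{equation}\label{eq:h}
h_{pu}+h_{pv}\le4y_{uv}+16\eps,\qquad |h_{pu}-h_{p'u}|\le4x_{pp'}+16\eps.
\end{equation}
Call $uv$ \emph{weak} if $-\nu\le h_{uv}\le2\nu$. The weak neighbors of a node may be hostile to each other, and this is where we use the gap algorithm. The next lemma follows the idea of Carr and Vempala~\cite{CV} of using an approximation algorithm to decompose a fractional point.

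\begin{lemma}\label{lem:lists}
For some $\kappa\in[\gamma/4,\gamma/3]$, in $\Ot(n^3+nT_\gamma)$ time we can find either a separator with margin at least $\eps^3\Gamma$, or lists $\I_p$ $(p\in V)$ as follows. The list $\I_p$ depends only on the supernode of $p$ and consists of $\Ot(1)$ safe sets of weak neighbors of $p$. Each node $u$ belongs to at most a $\kappa$ fraction of these sets. Equality holds for all but $O(\eps\Gamma)$ weak pairs $(p,u)$.
\end{lemma}
When equality holds, we say that $p$ \emph{covers} $u$.
\begin{proof}
Let $j=\log_2(1/\eps)$, $J=\lceil3j/\gamma\rceil$, and $\kappa=j/J$. For one node $p$ in each supernode, give every weak neighbor $u$ weight $\xi_{pu}=1$ and repeat the following $J$ times. Run the gap algorithm on the graph of hostile superedges between supernodes of positive weight, with weights scaled by $1/\eps$. Add the returned set to $\I_p$ and halve the weights of its nodes. Once a node has appeared $j$ times, it is covered and its weight becomes zero. If all weights vanish or the gap algorithm makes its declaration, stop and pad the list with empty sets. Uncovered weak neighbors always have weight at least $\eps$.

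Each returned set multiplies the total weight by at most $1-\gamma/2$, and $(1-\gamma/2)^J\le\eps^2$. So if there is no declaration, at most an $\eps$ fraction of the weak neighbors of $p$ are uncovered. There are $O(\Gamma)$ weak pairs, since each has $\ell_{uv}\ge1/4$. Such nodes $p$ thus account for $O(\eps\Gamma)$ uncovered pairs.

If there is a declaration, it applies to the optimal cluster of $p$. Since $y_{pu}\ge1/2-\nu/4$ on weak pairs,
\[
\sum_u\xi_{pu}(y_{pu}-y^*_{pu})\ge\frac\gamma2\sum_u\xi_{pu}.
\]
If such nodes $p$ account for at least $\eps\Gamma$ uncovered pairs, their rows of $\xi$ form a separator with margin at least $\gamma\eps^2\Gamma/2\ge\eps^3\Gamma$. Otherwise we return the lists.
\end{proof}

By~\eqref{eq:h} and $16\eps<\nu$, the following set is safe for every $I\in\I_p$:
\[
\B(p,I)=I\cup\{u: h_{pu}>2\nu\}.
\]

\subsection{Prices and the rounding algorithm}
Let $\hat\sigma_{uv}=1$ if $y_{uv}\ge4/5$. Let $\hat\sigma_{uv}=0$ if $uv$ is weak and one endpoint does not cover the other. Otherwise let $\hat\sigma_{uv}=\sigma_{uv}$. We define symmetric block-constant matrices $a,q,r$ by taking $\hat\sigma$ times the positive column below plus $1-\hat\sigma$ times the negative column. At $y=0$, the maximum is $-3/2$.
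\[
\begin{array}{c|cc}
 &\text{positive}&\text{negative}\\ \hline
a&2y-1+\zeta x^2&-2y+\zeta y^2\\
q&y&-\frac12-y\\
r&\max\{(2y-1+2\zeta x^2)/y,\ -\frac32\}&-\frac32
\end{array}
\]
All three matrices equal $1$ inside supernodes. An edge will have budget $2\ell_{uv}-\zeta\beta_{uv}$. When $\hat\sigma=\sigma$, its cost minus its budget is $a$ if it is cut, and at most $2(a-q)$ otherwise. The matrix $r$ is a lower bound on $q$ chosen so that $yr\ge a$. We record two kinds of slack:
\[
w_{uv}=y_{uv}r_{uv}-a_{uv},\qquad e_{uv}=h_{uv}+8\zeta-r_{uv}.
\]

\begin{lemma}\label{lem:edge}
Every pair of nodes satisfies the following.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $-\frac32\le r\le q-x^2/2$ and $q\le1$. If $y<\frac14$, then $r=-\frac32$.
\item $w\ge y(\frac14-q)^+/8$ and $\one[y\ge\frac14]\le2a+48w/\zeta$. On weak pairs, $w\ge\zeta/16$.
\item $e\ge h^2/7$ and $q\ge\frac14-7e$. If $\hat\sigma=0$, then $e\ge\frac14$.
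\end{enumerate}
\end{lemma}
\begin{proof}
By convexity, it suffices to check the two columns.

\textbf{Property (a).} In the negative column, $q-r=x$. In the positive column, $q-r$ is $(1-2\zeta)x^2/y$ or $y+\frac32$, and it is the latter when $y<\frac14$.

\textbf{Property (b).} In the negative column, $w=y/2-\zeta y^2\ge y/4$, while $\frac14-q\le\frac74$ and $a\ge-2y$. This gives all three claims. In the positive column, $w\ge\zeta x^2$. For $y<\frac14$ we also have $w=1-\frac72y-\zeta x^2\ge\frac1{16}$, which gives the first claim. If $y\ge\frac34$, then $2a\ge1$. If $y<\frac34$, then $w\ge\zeta/16$ and $2a\ge-2$. The other claims follow.

\textbf{Property (c).} In the positive column, $r\le\max\{2-1/y,-\frac32\}+8\zeta$. For $\frac27\le y\le\frac{13}{16}$, this gives $e\ge4y-4+1/y=h^2/(4y)$, and here $q\ge\frac14$. For other $y$, and in the negative column, $e\ge\frac14$. This suffices because $h^2\le\frac{25}{16}$ and $q\ge-\frac32$.
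\end{proof}

Let $R$ be the set of unclustered nodes, which is always a union of supernodes. Define the \emph{price} of $u\in R$ and two functions on $[0,1]^R$ by
\[
\pi_u=\sum_{v\in R}y_{uv}r_{uv}-\eps\lambda_u,\qquad
\Phi(f)=\pi(f)-q(f,f),\qquad \Psi(f)=\pi(f)-r(f,f).
\]
Lemma~\ref{lem:edge}(a) gives
\begin{equation}\label{eq:phipsi}
\Phi(f)\le\Psi(f)-\tfrac12x^2(f,f).
\end{equation}
Algorithm~\ref{alg:round} removes safe sets with $\Phi<0$. It finds them with a procedure \textsf{Search}, whose guarantee is proved in Sections~\ref{sec:search} and~\ref{sec:cases}.

\begin{algorithm}[t]
\caption{\textsf{Round}$(y)$}\label{alg:round}
\begin{algorithmic}[1]
\State $R\gets V$
\While{$R\ne\emptyset$}
\If{some $u\in R$ has $a(u,R)\le2\eps\lambda_u$}
\State make the supernode of $u$ a cluster and remove it from $R$
\ElsIf{\textsf{Search}$(R)$ finds a safe $S\subseteq R$ with $\Phi(S)<0$}
\State make $S$ a cluster and remove it from $R$
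\Else
\State \textbf{break}
\EndIf
\EndWhile
\If{$\lambda(R)\le\eps\Gamma$}
\State partition $R$ as in $y^0$ and return the clustering
\EndIf
\State return the separator equal to $r$ on $R\times R$ and to $0$ elsewhere
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:search}
Suppose that $a(u,R)>2\eps\lambda_u$ for all $u\in R$. If some set $C\subseteq R$ has $\Psi(C)<0$, then with high probability \textsf{Search} finds a safe set $S\subseteq R$ with $\Phi(S)<0$. The calls to \textsf{Search} in one run of Algorithm~\ref{alg:round} take $\Ot(n^3)$ time in total.
\end{lemma}

\begin{lemma}\label{lem:round}
With high probability, Algorithm~\ref{alg:round} returns either a separator with margin at least $\eps^2\Gamma$, or a feasible clustering of cost at most $2\ell(y)-\zeta\beta(y)+O(\eps\Gamma)$.
\end{lemma}
\begin{proof}
If a separator is returned, then by Lemma~\ref{lem:search} we may assume that $\Psi\ge0$ on all subsets of $R$. Summing over the optimal clusters, restricted to $R$, gives
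\[
\sum_{u,v\in R}r_{uv}(y_{uv}-y^*_{uv})\ge\eps\lambda(R)>\eps^2\Gamma.
\]

Suppose that a clustering is returned. The \emph{excess} of an edge is its cost, namely $\sigma$ if cut and $1-\sigma$ if uncut, minus its budget. As noted above, the excess is at most $a$ or $2(a-q)$, respectively, when $\hat\sigma=\sigma$. The same bounds hold when $y\ge4/5$, because then $-2y+\zeta y^2\le2y-1$ and $1-2y+\zeta y^2\le2y-2$. The remaining $O(\eps\Gamma)$ edges violate these bounds by $O(1)$ each.

Apart from this error, the edges decided when a cluster $S$ is removed from $R$ have total excess at most $a(S,R)-q(S,S)$. If $S$ is a supernode removed by the first rule, this is at most $2\eps\lambda(S)$. If \textsf{Search} found $S$, it is at most $\Phi(S)+\eps\lambda(S)\le\eps\lambda(S)$, since $w\ge0$. These bounds sum to at most $4\eps\Gamma$. Finally, the edges inside the last set $R$ have nonnegative budgets and total cost at most $\eps\Gamma$.
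\end{proof}

\subsection{The search procedure}\label{sec:search}
Assume that $a(u,R)>2\eps\lambda_u$ on $R$. Call $u,v\in R$ \emph{adjacent} if $y_{uv}\ge1/4$, allowing $u=v$, and let $\deg(u)$ count the nodes adjacent to $u$. We have $\pi_u=a(u,R)-\eps\lambda_u+w(u,R)\ge a(u,R)/2+w(u,R)$. By Lemma~\ref{lem:edge}(b),
\begin{equation}\label{eq:price}
\pi_u>0,\qquad w(u,R)\le\pi_u,\qquad \deg(u)=O(\pi_u/\zeta).
\end{equation}

\textbf{Fractional clusters suffice.} Suppose that $g\in[0,1]^R$ has $\Phi(g)<0$ and is supported in a safe set $B\subseteq R$. Averaging $g$ over each supernode does not change $\Phi$. Moreover, $\Phi$ is concave in the common value on one supernode, since $q=1$ there. Moving these values to $0$ or $1$ one at a time gives a safe $S\subseteq B$ with $\Phi(S)<0$, in $O(|B|^2)$ time.

We look for such vectors in two ways. The first uses the exhaustive sampling method of Arora, Karger, and Karpinski~\cite{AKK}.

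\begin{lemma}\label{lem:dense}
Fix a constant $\eta\in(0,1)$. Let $c\in[0,1]^R$ have mass $M>0$ and prices at most $M/\eta$ on its support. Suppose that some $0\le f\le c$ has $\Phi(f)\le-\eta M^2$. Given $c$, with probability at least $1/2$ we can find $0\le g\le c$ with $\Phi(g)<0$, in time quadratic in the size of the support.
\end{lemma}
\begin{proof}
Sample $m=\lceil(12/\eta)^2\rceil$ nodes $v_i$ from the distribution $c/M$. For every subsequence, form the vector $b_u=(M/m)\sum_iq_{uv_i}$, summing over that subsequence. If each $v_i$ were retained with probability $f_{v_i}/c_{v_i}$, then $b_u$ would have mean $q(u,f)$ and standard deviation at most $3M/(2\sqrt m)$. So with probability at least $1/2$, some subsequence satisfies $\sum_uc_u|b_u-q(u,f)|\le\eta M^2/4$. The convex function
\[
F(g)=\pi(g)-b(g)+\sum_uc_u|q(u,g)-b_u|
\]
is at least $\Phi(g)$ on the box $0\le g\le c$, and for this subsequence $F(f)\le-\eta M^2/2$. In the norm $(\sum_ug_u^2/c_u)^{1/2}$, the box has diameter $\sqrt M$ and $F$ is $O(M^{3/2}/\eta)$-Lipschitz. Thus $O(\eta^{-4})$ projected subgradient steps minimize $F$ to within $\eta M^2/4$. We do this for all $2^m$ subsequences.
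\end{proof}

\textsf{Search} considers the scales $\alpha=2,4,8,\dots$ up to $4n$ in increasing order. At scale $\alpha$, it runs the two tests below for every node $p$ in
\[
R_\alpha=\{u\in R:\zeta^2\alpha\le\pi_u\le\alpha\}.
\]
As soon as it sees a vector with $\Phi<0$, it rounds that vector and stops.

\textbf{The dense test.} For a tuple $P=(p_1,\dots,p_k)\in R_\alpha^k$ and a node $u\in R_\alpha$, put
\[
\mu_u=\frac1k\sum_{i=1}^kh_{p_iu}-8\eps,\qquad c^P_u=\min\{1,\Lambda\mu_u^+\},
\]
and let $c^P$ vanish outside $R_\alpha$. By~\eqref{eq:h},
\begin{equation}\label{eq:mu}
\mu_u+\mu_v\le4y_{uv},
\end{equation}
so the support of $c^P$ is safe. We use the tuple $(p,\dots,p)$ and sufficiently many, but $\Ot(1)$, random tuples. Each entry of a random tuple is the endpoint of an independent two-step random walk from $p$ along adjacent pairs. Tuples outside $R_\alpha^k$ are discarded.

Let $c$ range over the resulting vectors $c^P$ and the sets $I\cap R_\alpha$ with $I\in\I_p$. For each power of two $\alpha'\in[\zeta^2\alpha,\alpha]$, \emph{truncate} $c$ by zeroing the entries of price above $\alpha'$. Evaluate $\Phi$ on the truncated vector, and apply Lemma~\ref{lem:dense} to it $O(\log n)$ times, with $\eta$ sufficiently small in terms of $\rho$.

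\textbf{The core test.} Let $N=\{u\in R_\alpha:x_{pu}\le1/11\}$. First minimize $\Phi$ over the subsets of $N$. Then perform the following steps for every $I\in\I_p$, every power $\hat t\in[1,2n]$ of $1+\rho$, and every power of two $\hat\varphi\in[1/\poly(n),2n]$.
\begin{enumerate}[itemsep=0pt]
\item Let $K_0=\{u\in N:\pi_u<2\hat t\,y_{pu}\}$.
\item Find $X\subseteq N$ minimizing $\Phi(X)+3\hat\varphi\,|X\triangle K_0|$.
\item Minimize $\pi(g')-2q(g',X)$ over vectors $g'\in[0,1]^R$ of mass at most $\hat\varphi$ that are supported in $(\B(p,I)\cap R_\alpha)\setminus N$. Evaluate $\Phi(\one_X+g')$.
\end{enumerate}
All these vectors are supported in the safe set $\B(p,I)\cap R_\alpha$. The third step is solved by sorting. On $N\times N$, inequality~\eqref{eq:tri} gives $y\ge4/5$, and hence $q=y$. Therefore $\Phi(X)=\pi(X)-q(X,N)+q(X,N\setminus X)$ is a linear function plus a nonnegative cut function, and both minimizations over $N$ are minimum cut problems. By concavity we may contract supernodes, after which all data are multiples of a common unit $1/\poly(n)$. The maximum flow algorithm of~\cite{Flow} then solves each problem in $\Ot(|N|^2)$ time with high probability.

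\textbf{Running time.} By~\eqref{eq:price}, all supports at scale $\alpha$ have size $\Ot(\alpha)$, so the tests for one $p$ take $\Ot(n+\alpha^2)$ time. A call that stops at scale $\alpha$ takes $\Ot(n^2+n\alpha^2)$ time. Its output satisfies $\zeta^2\alpha|S|\le\pi(S)<q(S,S)\le|S|^2$, so it removes at least $\zeta^2\alpha$ nodes. The successful calls thus take $\Ot(n^3)$ time in total. There is at most one unsuccessful call, and it also takes $\Ot(n^3)$ time.

Lemma~\ref{lem:dense} needs the unknown vector $f$ to carry a constant fraction of the mass of $c$. For the vectors $c^P$, this requirement can be dropped.

\begin{lemma}\label{lem:local}
Suppose that some $0\le f\le c^P$ has mass $s>0$, prices at most $4s$ on its support, and $\Phi(f)\le-\Omega_\rho(s^2)$. If the dense test uses $P$, it succeeds with high probability.
\end{lemma}
\begin{proof}
Let $c$ be $c^P$ truncated at the least power of two that keeps the support of $f$, and let $M=|c|\ge s$. Prices on its support are at most $8s$. For $u,v$ in this support, \eqref{eq:mu} gives $c_v\le4\Lambda y_{uv}$. By Lemma~\ref{lem:edge}(b) and~\eqref{eq:price},
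\[
\sum_vc_v(\tfrac14-q_{uv})\le32\Lambda\,w(u,R)\le32\Lambda\pi_u.
\]
Hence $\Phi(c)\le8(1+32\Lambda)sM-M^2/4$. Either $\Phi(c)<0$, or $M=O_\rho(s)$ and Lemma~\ref{lem:dense} applies.
\end{proof}

\subsection{Case analysis for \textsf{Search}}\label{sec:cases}
We now complete the proof of Lemma~\ref{lem:search}. Let $C\subseteq R$ be inclusion-minimal with $\Psi(C)<0$. For nonempty $S\subseteq C$, we have $\Psi(C\setminus S)\ge0$, and so
\begin{equation}\label{eq:minimal}
\Psi(S)=\Psi(C)-\Psi(C\setminus S)+2r(S,C\setminus S)<2r(S,C\setminus S).
\end{equation}
Taking $S=\{u\}$ gives $0<\pi_u\le2r(u,C)\le2|C|$. By Lemma~\ref{lem:edge}(a), each $u\in C$ is therefore adjacent to at least $3/5$ of $C$. Now~\eqref{eq:price} gives $\pi_u=\Omega(\zeta|C|)$ and $\deg(u)=O(|C|/\zeta)$. Thus $C\subseteq R_\alpha$ for the scale with $2|C|\le\alpha<4|C|$. We show that \textsf{Search} succeeds at this scale if it has not stopped earlier.

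\textbf{Heavy and light nodes.} For $u\in C$, define
\begin{equation}\label{eq:d}
d_u=h(u,C)+8\zeta|C|=r(u,C)+e(u,C)\ \ge\ \pi_u/2+e(u,C).
\end{equation}
Let $t$ be the largest integer such that $t$ nodes of $C$ have $d_u\ge\delta t$. We have $t\ge1$ because $d_u\ge e_{uu}\ge1/4$. Put $\theta=\delta t$. Let $T$ consist of the $t$ nodes with largest $d_u$, called \emph{heavy}, and let $U=C\setminus T$ be the \emph{light} nodes. Then $d_u\ge\theta$ on $T$ and $d_u\le2\theta$ on $U$.

Light nodes have price at most $4\theta$. By Lemma~\ref{lem:edge}(c) and~\eqref{eq:d}, every $f\in[0,1]^U$ of mass $s\ge112\theta$ satisfies
\begin{equation}\label{eq:light}
\Phi(f)\le\sum_uf_u\bigl(\pi_u+7e(u,C)\bigr)-s^2/4\le14\theta s-s^2/4\le-s^2/8.
\end{equation}
By Lemma~\ref{lem:local}, the dense test therefore succeeds with any tuple $P$ for which $c^P(U)\ge112\theta$.

There are five cases, and in each we assume that the earlier ones fail. Cases 1--3 find many light nodes in a safe set. In Case 4 the heavy nodes are spread out, and the slack in~\eqref{eq:phipsi} pays for sampling errors. In Case 5 they form a tight core. That slack may then vanish, and we need the core test. Write $\bar h=h-8\eps$.

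\medskip
\textbf{Case 1: some $p\in C$ has $\bar h^+(p,U)\ge140\theta$.} For $P=(p,\dots,p)$ and $u\in U$ we have $c^P_u\ge\frac45\bar h^+_{pu}$. Hence $c^P(U)\ge112\theta$.

\medskip
\textbf{Case 2: $|C|\ge20t/\nu$.} Fix $p\in U$. We have $h(p,C)\ge-8\zeta|C|$ and $h^+(p,C)\le\frac54t+140\theta+8\eps|C|$, so
\[
\sum_{u\in C}|h_{pu}|\le3t+24\zeta|C|\le\nu|C|/5.
\]
Thus at least $4/5$ of the nodes of $C$ are weak neighbors of $p$. By Lemma~\ref{lem:edge}(c), at most $4e(p,C)\le8\theta$ of them are uncovered. So $p$ covers at least $|C|/2$ light nodes. On the other hand, Lemma~\ref{lem:edge}(b) and~\eqref{eq:price} show that $p$ has at most $16\pi_p/\zeta\le64\theta/\zeta$ weak neighbors in $R$. For a uniformly random $I\in\I_p$, using $\kappa\ge30\nu$,
\[
\E|I\cap U|\ge\kappa|C|/2\ge300t,\qquad \E|I\cap R|\le64\kappa\theta/\zeta=O_\rho(t).
\]
Some $I$ therefore has $|I\cap U|\ge t+\Omega_\rho(|I\cap R|)$. Truncate $I\cap R_\alpha$ at the least power of two that keeps $I\cap U$. By~\eqref{eq:light}, Lemma~\ref{lem:dense} applies to the result with $f=\one_{I\cap U}$.

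\medskip
In the remaining cases, $8\eps|C|\le8\zeta|C|\le\theta/100$. As Case 1 fails, every $u\in C$ satisfies
\begin{equation}\label{eq:toU}
\sum_{v\in U}(h_{uv}+8\zeta)^+\le141\theta\qquad\text{and}\qquad \pi_u\le2d_u\le3t.
\end{equation}
Any two nodes of $C$ are both adjacent to at least $|C|/5$ common nodes of $C$. So a two-step walk from $p\in C$ ends at any given node of $C$ with probability $\Omega(\zeta^2/|C|)=\Omega_\rho(\gamma^3/\theta)$. Consequently, if $Z\subseteq C$ has at least $\theta$ nodes and an $\Omega_\rho(1)$ fraction of the tuples in $Z^k$ lead to success, then the dense test draws one of them with high probability.

Let $Z=\{z\in T:h(z,T)<\theta/2\}$, and let $L$ be a large constant independent of $\rho$.

\medskip
\textbf{Case 3: $|Z|\ge L\theta$.} Each $z\in Z$ has $d_z\ge\theta$, and hence $\bar h(z,U)\ge0.48\theta$. Since Case 1 fails, this also gives $\sum_{u\in U}|\bar h_{zu}|\le280\theta$. Choose $P$ uniformly from $Z^k$. Then
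\[
\sum_{u\in U}\E\mu_u\ge0.48\theta,\qquad \sum_{u\in U}|\E\mu_u|\le280\theta,\qquad \sum_{u\in U}\operatorname{Var}\mu_u=O(\theta/k).
\]
A light node $u$ has $h^2(u,C)\le7e(u,C)\le14\theta$. By Cauchy--Schwarz, $|\E\mu_u|\le\sqrt{14\theta/|Z|}+8\eps=O(L^{-1/2})$. The inequality $\min\{1,z^+\}\ge z-z^2/4$ and $\Lambda\ge300$ give $c^P_u\ge300\mu_u-(150\mu_u)^2$. Therefore
\[
\E\,c^P(U)\ge144\theta-O\bigl(\theta(L^{-1/2}+k^{-1})\bigr)\ge130\theta.
\]
We always have $c^P(U)\le140\Lambda\theta$, because Case 1 fails. So $c^P(U)\ge112\theta$ with probability $\Omega_\rho(1)$.

\medskip
\textbf{Case 4: $x^2(T,T)\ge\rho^6t^2$.} Since $r\le h+8\zeta$, inequalities \eqref{eq:phipsi}, \eqref{eq:minimal}, and~\eqref{eq:toU} give $\Phi(T)\le282\delta t^2-\rho^6t^2/2$. Choose $P$ uniformly from $T^k$. For $u\in T\setminus Z$ we have $\E\mu_u\ge0.4\delta$, so Chebyshev's inequality gives $\Pr[\mu_u<1/\Lambda]\le\delta$. With probability at least $1/2$, the set $S=\{u\in T:c^P_u=1\}$ thus omits at most $(L+2)\delta t$ nodes of $T$. Prices are positive and $q\le1$, so
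\[
\Phi(S)\le\Phi(T)+2t|T\setminus S|\le O(\rho^7t^2)-\rho^6t^2/2\le-\rho^6t^2/4.
\]
Prices on $S$ are at most $3t\le4|S|$, and Lemma~\ref{lem:local} applies.

\medskip
\textbf{Case 5: $x^2(T,T)<\rho^6t^2$.} We first construct a vector $f$ whose value $\Phi(f)$ is negative in proportion to its mass away from the core. We then show that the error of the core test is a smaller multiple of the same mass.

\emph{The core.} Choose $o\in T$ with $x^2(o,T)<\rho^6t$, and let $K=\{u\in C:x_{ou}\le\rho\}$. All but $4\rho^4t$ heavy nodes have $x_{ou}\le\rho/2$, and $|K\cap U|\le141\theta$ by~\eqref{eq:toU}. So $|K\triangle T|=O(\rho^4t)$, and~\eqref{eq:toU} gives
\begin{equation}\label{eq:offcore}
\sum_{v\in C\setminus K}(h_{uv}+8\zeta)^+=O(\rho^4t)\qquad\text{for all }u\in C.
\end{equation}
Let $S=\{u\in C:h_{ou}\ge1/200\}$ and $Y=C\setminus S$. Then $K\subseteq S$ and $|S\setminus K|=O(\rho^4t)$. Choose $p\in K$ maximizing $r^+(p,Y)$. By~\eqref{eq:h}, $|h_{vu}-h_{ou}|\le5\rho$ for all $v\in K$ and all $u$. It follows that $h_{pu}>2\nu$ on $S$. Together with~\eqref{eq:offcore}, it also follows that
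\begin{equation}\label{eq:Y}
r_{pu}\le1/100\quad\text{and}\quad d_u\le t/100\qquad\text{for all }u\in Y.
\end{equation}

\emph{Adding part of $Y$.} For $I\in\I_p$, define $g$ on $Y$ by
\[
g_u=\begin{cases}10r^+_{pu}&\text{if }h_{pu}>2\nu,\\ 10r^+_{pu}\,\one[u\in I]/\kappa&\text{otherwise.}\end{cases}
\]
In the second case, $r_{pu}>0$ implies that $pu$ is weak, that $p$ covers $u$, and that $r_{pu}\le3\nu\le\kappa/10$. Hence $g\in[0,1]^Y$, and its average mass over $I\in\I_p$ is $10r^+(p,Y)$. Fix an $I$ attaining at least this average, and scale $g$ down so that $|g|=10r^+(p,Y)$. This is $O(\rho^4t)$ by~\eqref{eq:offcore}. The vector $f=\one_S+g$ is supported in $\B(p,I)\cap R_\alpha$.

By the choice of $p$ and~\eqref{eq:offcore}, we have $r(S,Y)\le|K||g|/10+O(\rho^4t)|S\setminus K|$. Each $u\in S\setminus K$ has $x_{ou}>\rho$, so $x_{uv}\ge x_{ou}/3$ for at least $t/2$ nodes $v\in K$. The slack in~\eqref{eq:phipsi} therefore absorbs the error term, and~\eqref{eq:minimal} gives
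\[
\Phi(S)<\tfrac15|K||g|-\Omega(t)\sum_{u\in S\setminus K}x_{ou}^2.
\]
Lemma~\ref{lem:edge}(c), \eqref{eq:d}, and~\eqref{eq:Y} give
\[
\Phi(f)-\Phi(S)=\sum_ug_u\bigl(\pi_u-2q(u,S)-q(u,g)\bigr)
\le\sum_ug_u\bigl(14d_u-\tfrac12|S|\bigr)\le|g|\bigl(0.14t-\tfrac12|S|\bigr).
\]
When we add these bounds, the coefficient of $|g|$ is at most $-t/10$.

Let $N$ be the set in the core test for $p$, and let $K_1=N\cap C$. By~\eqref{eq:tri}, $K\subseteq K_1\subseteq S$, and $x_{ou}\ge1/12$ on $S\setminus N$. Write $f=\one_{K_1}+f'$, so that $f'$ vanishes on $N$, and put $\varphi=|f'|=|S\setminus N|+|g|$. We have shown that
\begin{equation}\label{eq:witness}
\Phi(f)<-\Omega(t\varphi),\qquad \varphi=O(\rho^4t),
\end{equation}
with constants independent of $\rho$.

\emph{The core test succeeds.} We may assume that $\Phi\ge0$ on all subsets of $N$, since otherwise the first minimum cut succeeds. Then $\varphi>0$. In fact $\varphi\ge1/\poly(n)$, because each entry of $r$ is a fraction with polynomially bounded denominator. Consider the iteration with our set $I$, with $t\le\hat t\le(1+\rho)t$, and with $\varphi\le\hat\varphi\le2\varphi$.

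We claim that $|K_0\triangle K_1|=O(\rho t)$. We have $|K_1\triangle T|=O(\rho^4t)$, and all but $O(\rho^4t)$ nodes $v\in K_1$ have $x_{pv}\le3\rho$. Since $q=y$ on $N\times N$, it follows that
\[
q(u,K_1)=\hat t\,y_{pu}\pm O(\rho t)\qquad\text{for all }u\in N.
\]
Also $\Phi(K_1)\le\Phi(f)+O(t\varphi)\le O(\rho^4t^2)$. Let $D$ be either $K_0\setminus K_1$ or $K_1\setminus K_0$. Use the plus sign below in the first case and the minus sign in the second. The definition of $K_0$ gives
\[
0\le\Phi(K_1\triangle D)=\Phi(K_1)\pm\bigl(\pi(D)-2q(D,K_1)\bigr)-q(D,D)
\le O(\rho^4t^2)+O(\rho t)|D|-\tfrac45|D|^2.
\]
Thus $|D|=O(\rho t)$, which proves the claim.

Let $X$ and $g'$ be the minimizers found by the test. The vector $f'$ is a candidate for $g'$, and $K_1$ is a candidate for $X$. Since $|q|\le3/2$,
\begin{align*}
\Phi(\one_X+g')&\le\Phi(X)+\pi(f')-2q(f',X)+O(\varphi^2)\\
&\le\Phi(X)+3\hat\varphi\bigl(|X\triangle K_0|+|K_0\triangle K_1|\bigr)+\pi(f')-2q(f',K_1)+O(\varphi^2)\\
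&\le\Phi(K_1)+6\hat\varphi\,|K_0\triangle K_1|+\pi(f')-2q(f',K_1)+O(\varphi^2)\\
&\le\Phi(f)+O(\rho t\varphi).
\end{align*}
By~\eqref{eq:witness}, this is negative when $\rho$ is small enough. This completes the proof of Lemma~\ref{lem:search}.\qed

\subsection{Approximation analysis}\label{sec:final}
\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. Given a $\gamma$-gap algorithm with running time $T_\gamma$, one can compute in time $(n^3+nT_\gamma)\poly(\gamma^{-1}\log n)$ a feasible clustering that, with high probability, costs at most $(2-c_0\gamma)\OPT$. If the gap algorithm is deterministic and runs in polynomial time, this factor is achievable in deterministic polynomial time.
\end{theorem}
\begin{proof}
Try every multiple $\tau$ of $\eps\Gamma$ in $[0,\Gamma]$. For each, run the process below for the stated number of iterations, and return the cheapest clustering seen, including $y^0$. We analyze a value with $\OPT\le\tau\le\OPT+\eps\Gamma$.

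\textbf{One iteration.} Let $y$ be a fractional solution. If $\ell(y)>\tau+\eps\Gamma$, then $1-2\sigma$ is a separator with margin at least $\eps\Gamma$. Otherwise apply Lemma~\ref{lem:metric}. If it gives a near-metric solution $y'$, then $\ell(y')\le\OPT+3\eps\Gamma\le2\Gamma$, and we apply Lemmas~\ref{lem:lists} and~\ref{lem:round} to $y'$. A separator from either of these has margin at least $\eps^3\Gamma-O(\eps^4\Gamma)$ for $y$. So we obtain either a separator for $y$ with margin at least $\eps^7\Gamma$, or a feasible clustering. By Lemma~\ref{lem:beta}, the clustering costs at most
\[
2\ell(y')-\zeta\beta(y')+O(\eps\Gamma)\le\bigl(2-\zeta/48+O(\eps)\bigr)\OPT\le(2-\zeta/96)\OPT.
\]
Since $\zeta=\Omega_\rho(\gamma)$ and $\rho$ is fixed, this is the required factor.

\textbf{The number of iterations.} We use a Winnow update~\cite{Littlestone}. On ordered pairs in non-hostile superedges, represent $y$ by $z=|y-y^0|$, and let $z^*=|y^*-y^0|$. On all other pairs, $y=y^*$. Wherever $y^*$ and $y^0$ differ, one of them makes a mistake, so $\sum z^*_{uv}\le4\Gamma$. Start with $z_{uv}=n^{-2}$. Given a separator, symmetrize it and negate its entries where $y^0=1$. The resulting matrix $\xi$ has $\langle\xi,z-z^*\rangle\ge\eps^7\Gamma$. Update
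\[
z_{uv}\gets\min\{1,\ z_{uv}(1-\eps^8\xi_{uv})\}.
\]
This preserves symmetry and block-constancy. The potential $\sum(z_{uv}-z^*_{uv}-z^*_{uv}\ln z_{uv})$ is nonnegative and initially $O(\Gamma\log n)$. Capping at $1$ does not increase it, so each update decreases it by at least
\[
\eps^8\langle\xi,z-z^*\rangle-O(\eps^{16})\sum z^*_{uv}=\Omega(\eps^{15}\Gamma).
\]
A clustering is therefore found within $O(\eps^{-15}\log n)$ iterations, each taking $\Ot(n^3+nT_\gamma)$ time. We pass $y$ to each iteration rounded to $O(\log n)$ bits, which changes margins by less than $\eps^7\Gamma/2$ and does not affect this bound.

\textbf{Derandomization.} Veldt's algorithm is deterministic. Outside the gap algorithm, randomness is used only for maximum flows, for the tuples $P$, and for the samples in Lemma~\ref{lem:dense}. The tuples and samples have constant length, so we can enumerate them and use any deterministic polynomial-time flow algorithm.
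\end{proof}

\section{Gap Algorithms for \vc{}}\label{sec:gap}
For a total time of $\Ot(n^3)$, we need a gap algorithm that runs in $\Ot(n^2)$ time. We use the classical method of removing short odd cycles~\cite{BYE,MS}, and look for the cycles in a sparse spanner.

We need two known results, both randomized. First, a spanner with stretch $\polylog n$ and $\Ot(n)$ edges can be maintained with high probability under edge insertions and deletions, in $\polylog n$ amortized time per update, against an adaptive adversary~\cite[Theorem 1.1]{Spanner}. Second, for any $s\ge1$, a graph can be partitioned in near-linear time into parts that, with high probability, have spanning trees of diameter $O(s\log n)$. Moreover, each vertex is \emph{padded} with probability at least $1/2$, meaning that its radius-$s$ ball lies in one part~\cite[Section 2.1]{MPVX}.

\begin{lemma}\label{lem:fastgap}
For some $\gamma=1/\polylog n$, there is a randomized $\gamma$-gap algorithm that runs in $\Ot(n^2)$ time and succeeds with high probability.
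\end{lemma}
\begin{proof}
We maintain residual weights, initially the input weights. Let $G$ be the subgraph induced by the vertices of positive residual weight. Its bipartite double cover has edges $(u,0)(v,1)$ and $(u,1)(v,0)$ for each edge $uv$ of $G$. Maintain a spanner of this cover with stretch $s=\polylog n$, and let $G'\subseteq G$ be its projection. Then $G'$ has $\Ot(n)$ edges, and the endpoints of each edge of $G$ are joined in $G'$ by an odd walk of length at most $s$. Let $L=O(s\log n)$ exceed the diameter bound for the partition above.

While the total residual weight $W'$ is at least $W/(4L)$, partition $G'$. Among $O(\log n)$ trials, with high probability one has padded vertices of residual weight at least $W'/3$. If some part is not bipartite in $G'$, its spanning tree yields an odd cycle of length at most $L$. Subtract the least residual weight on this cycle from all its vertices, and continue. If all parts are bipartite, two-color them. Two padded vertices adjacent in $G$ are joined by an odd walk inside one part, so they have different colors. The heavier color class of padded vertices is thus independent and has weight at least $W/(24L)$. We return it.

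Suppose that the loop ends with $W'<W/(4L)$. An independent set contains at most a $(\frac12-\frac1{2L})$ fraction of each cycle used. Its weight is therefore at most
\[
\Bigl(\frac12-\frac1{2L}\Bigr)(W-W')+W'\le\Bigl(\frac12-\frac1{4L}\Bigr)W,
\]
and we make the declaration. So $\gamma=1/(24L)$ works. Every iteration but the last deletes a vertex, and each takes $\Ot(n)$ time apart from spanner updates. There are $O(n^2)$ such updates in total.
\end{proof}

\begin{corollary}\label{cor:main}
\ccc{} can be approximated within a factor
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $2-1/\polylog n$, with high probability, in $O(n^3\polylog n)$ time;
\item $2-\Omega(\log\log n/\log n)$ in deterministic polynomial time;
\item $2-\Omega(1/\sqrt{\log n})$, with high probability, in polynomial time.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:fastgap}. For the other parts, note that a $(2-8\gamma)$-approximation for weighted \vc{} gives a $\gamma$-gap algorithm. Either the complement of its cover has weight at least $\gamma W$, or every cover has weight at least $(1-\gamma)W/(2-8\gamma)\ge(1/2+\gamma)W$. An unweighted approximation also suffices, since we can replace each vertex by as many nonadjacent copies as its weight. This changes $\log n$ by a constant factor. Part (b) now follows from the deterministic $(2-\Omega(\log\log n/\log n))$-approximation of~\cite{BYE,MS}, and part (c) from the $(2-\Omega(1/\sqrt{\log n}))$-approximation of~\cite{Karakostas}.
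\end{proof}

\section{Conclusion and Discussion}
The factor $2$ for \ccc{} is attainable in $\Ot(n^3)$ time, and any future improvement in the lower-order term for \vc{} carries over through Theorem~\ref{thm:main}. Unlike the algorithm of Veldt~\cite{Veldt}, ours is not simple or practical. Its constants and powers of $\log n$ are very large, as is the exponent of its deterministic version.

Three questions remain. The first is whether a simple combinatorial algorithm attains the factor $2$. The second is whether the running time can be brought down to $\Ot(n^2)$, which is nearly the size of the input. The third is whether the metric LP alone can be rounded with factor $2$. Our proof does not show this, because Algorithm~\ref{alg:round} may return inequalities that do not follow from the triangle inequalities.

\end{document}
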